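\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\def\dist{{\sf dist}}
\def\Stab{{\sf STABILIZE}}
\def\Rep{{\sf REPAIR}}
\def\PP{{\cal P}}
\def\LL{{\cal L}}
\def\MM{{\cal M}}
\def\WW{{\cal W}}

\title{Reverse Shortest Paths in Unweighted and Weighted\\ Disk Graphs in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the reverse shortest path problem we are given $n$ disks in the plane, two of which are marked, and
we seek the smallest $r$ such that joining all pairs of disks at distance at most $r$ creates a path of
at most a prescribed length between the marked disks. We solve this problem in
$n\cdot 2^{O(\sqrt{\log n\log\log n})}=n^{1+o(1)}$ randomized expected time. The bound holds for disks
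of arbitrary radii, both for unweighted graphs and for graphs weighted by the distances between the
disks or between their centers. It also holds when the parameter to be minimized is a scale factor of
the radii. The best previous exponents, due to Chan and Huang, were $9/8$ for unweighted unit disks,
$8/7$ for weighted unit disks, and $6/5$ for arbitrary disks. The exponent $1$ is optimal.

The algorithm uses neither distance selection nor bifurcation. It determines the distances from a few
random pivots at the unknown optimum, by path doubling, and it recurses on the few vertices that each
doubling step misses. This gives a general reduction, with subpolynomial overhead, from the reverse
shortest path problem in an implicit undirected graph to ordinary shortest-path computations in its
induced subgraphs.
\end{abstract}

\section{Introduction}

This paper concerns the \emph{reverse shortest path} (RSP) problem in graphs spanned by disks in the plane.

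Its basic instance consists of $n$ points, two of them named $s$ and $t$, and an integer $k$. Joining
every two points at distance at most $r$ yields a unit disk graph $G_r$. The decision problem asks, for
a given $r$, whether $G_r$ has an $s$-$t$ path with at most $k$ edges, and it can be solved in
$O(n\log n)$ time~\cite{CJ}. The RSP problem asks for the least value $r^*$ with a positive answer.
Neither of the standard ways of passing from decision to optimization works well here. A binary search
through the pairwise distances requires distance selection, for which the known algorithms take about
$n^{4/3}$ time~\cite{AASS}. Parametric search~\cite{Meg} requires an efficient parallel version of BFS.
All previous RSP algorithms are slower than the decision procedure by a polynomial factor.

\smallskip\noindent
{\bf Our contributions:}
We remove this polynomial factor. Our algorithm runs in
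\[
n\cdot 2^{O(\sqrt{\log n\log\log n})}=O^*(n)
\]
expected time, where $O^*(\cdot)$ suppresses factors of the form $n^{o(1)}$, and its answer is always
exact. It handles all the versions of the problem treated by Kaplan, Katz, Saban and Sharir~\cite{KKSS}.
The radii may be arbitrary, and the parameter may be a proximity threshold or an additive or
multiplicative scaling of the radii. The graph may be unweighted (Section~\ref{sec:unw}), or weighted by
the distances between the disks or between their centers (Section~\ref{sec:w}). We assume nothing about
the spread of the centers or the ratios of the radii, and the disks may overlap.

\begin{center}
\begin{tabular}{lccc}
 & Kaplan et al.~\cite{KKSS} & Chan and Huang~\cite{CH} & This paper\\ \hline
unit disks, unweighted & $O^*(n^{6/5})$ & $O^*(n^{9/8})$ & $O^*(n)$\\
unit disks, weighted & $O^*(n^{6/5})$ & $O^*(n^{8/7})$ & $O^*(n)$\\
arbitrary disks, either case & $O^*(n^{5/4})$ & $O^*(n^{6/5})$ & $O^*(n)$
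\end{tabular}
\end{center}

Geometry enters only through two operations on a graph with a \emph{known} parameter: Dijkstra's
algorithm and a single Bellman--Ford step. Theorem~\ref{thm:general} shows that in any undirected
graph with nonnegative lengths, RSP is at most a subpolynomial factor more expensive than these operations.

\smallskip\noindent
{\bf Our techniques:}
We shrink an interval around $r^*$ until the distances from $s$ are the same at both of its ends. The
difficulty is to do so with only $n^{o(1)}$ calls to the decision procedure. There are three ingredients.

The first is path doubling from a random set of $n^{o(1)}$ \emph{pivots}. Suppose that for every pivot
we have accounted for all the paths with at most $h$ vertices that start there. A path with $2h$
vertices between two pivots consists of two such paths and one edge, so these longer paths are easy to
account for too.

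The second ingredient extends this from pivots to all targets. For a given source, the set of targets
not yet accounted for depends only on the current interval, and there are just polynomially many
intervals. If this set contains no pivot then it is small, by the usual $\varepsilon$-net
argument~\cite{HW}. We find the set explicitly and handle it recursively. The recursive calls of
different pivots are independent, so they share their calls to the decision procedure, as in Megiddo's
method~\cite{Meg}. Each level of the recursion costs a polylogarithmic factor and reduces the problem
size by a much larger factor.

The third ingredient is needed for weighted graphs, where we cannot afford to compute shortest paths
with a bounded number of edges. We use a minimum spanning forest to cut every shortest path into
$n^{o(1)}$ pieces, each confined either to few vertices or to a polynomial range of scales. We then
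double the length of a piece, and after that the number of pieces.

Several of these ideas have relatives in parallel shortest-path algorithms, namely joining searches from
random vertices~\cite{UY}, taming edge weights by a spanning tree~\cite{KSai}, and counting the large
neighborhoods that a shortest path can visit~\cite{ShSp}. Chan and Huang~\cite{CH} also sample vertices,
rather than pairs, to shrink the interval. The data structures of Sections~\ref{sec:dec1}
and~\ref{sec:dec2} are adapted from~\cite{KKSS}.

\smallskip\noindent
{\bf Previous work:}
Cabello and Jej\v{c}i\v{c}~\cite{CJ} posed the problem for unit disks and noted an $O^*(n^{4/3})$
solution, which Wang and Zhao~\cite{WZ} improved to $O^*(n^{5/4})$. Kaplan et al.~\cite{KKSS} (see
also~\cite{KS}) obtained the bounds in the first column of the table, using the shrink-and-bifurcate
technique of Ben Avraham et al.~\cite{BFKKS}. Chan and Huang~\cite{CH} obtained those in the second
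column, mainly by speeding up the shrinking stage, and they named near-linear time as the ideal goal.
To our knowledge their bounds are the best known, and their method underlies the recent work~\cite{KSS}
on other geometric graphs. Har-Peled~\cite{HP} has shown that, under certain assumptions, the bifurcation
stage is optimal when viewed as the exploration of an arbitrary decision tree. This does not affect our
algorithm, which does not simulate the decision procedure. For faster decision procedures
see~\cite{AOX,dBC,BW,WX}.

\section{Preliminaries}\label{sec:pre}

We work in the real RAM model. Logarithms are to base $2$, and $n$ exceeds a suitable constant.

\smallskip\noindent
{\bf Threshold graphs.}
Let $V$ be a set of $n$ vertices. Each unordered pair $uv$ of distinct vertices has a real
\emph{critical value} $b(u,v)$ and a \emph{length} $\ell(u,v)\ge0$, both computable in constant time.
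For $r\in[-\infty,\infty]$, let $G_r$ consist of the pairs with $b(u,v)\le r$, and let $G_{<r}$ consist
of those with $b(u,v)<r$. We call both \emph{threshold graphs}. Given $s\ne t$ and a real number $w$,
the RSP problem is to compute
\[
r^*=\min\{r\mid d_{G_r}(s,t)\le w\},
\]
where $d_H$ is the shortest-path distance in $H$, and $r^*=\infty$ if there is no such $r$. A path may
repeat vertices and may consist of a single vertex. \emph{Cutting} a path at an edge deletes that edge
and leaves two paths.

For disks $u$ with centers $c_u$ and radii $\rho_u$, put $\dist(u,v)=\|c_u-c_v\|-\rho_u-\rho_v$.
Proximity graphs have $b(u,v)=\dist(u,v)$. Intersection graphs in which $r/2$ is added to each radius
have the same critical values. Intersection graphs in which each (positive) radius is multiplied by $r$
have $b(u,v)=\|c_u-c_v\|/(\rho_u+\rho_v)$. If only $r\ge0$ is allowed, we report $\max\{r^*,0\}$.

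A \emph{labeling} of a set assigns a value in $[0,\infty]$ to each of its elements. We use two
operations, in which $H$ is a given threshold graph.
\begin{description}
\item[(O1)] Given $U\subseteq V$ and a labeling $f$ of $U$, compute
$\min_{u\in U}\bigl(f(u)+d_{H[U]}(u,v)\bigr)$ for every $v\in U$.
\item[(O2)] Given disjoint sets $A,B\subseteq V$ and a labeling $f$ of $A$, compute for every $v\in B$
the minimum of $f(u)+\ell(u,v)$ over the neighbors $u\in A$ of $v$ in $H$, and a neighbor attaining it.
\end{description}
Let $Q(N)$ bound the expected time of either operation on $N$ vertices, where $Q(N)/N$ is nondecreasing
and at least $1$. One call to (O1) decides whether $r^*\le r$.

\smallskip\noindent
{\bf States and rounds.}
The algorithm maintains a global \emph{state} $(r^-,r^+)$ with $r^-<r^*\le r^+$, initially
$(-\infty,\infty)$. Each endpoint is infinite or a critical value, so there are at most $n^4$ possible
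states. Put
\[
G^-=G_{r^-},\qquad G^+=G_{<r^+}.
\]
Then $G^-\subseteq G^+$. As the interval shrinks, $G^-$ gains edges and $G^+$ loses edges. A pair is
\emph{open} if it belongs to $G^+$ but not to $G^-$.

Our procedures run in \emph{rounds}. During a round the state is fixed, and a procedure performs some
computation and \emph{submits} a list of pairs. At the end of the round we repeatedly take the median
critical value $x$ of the submitted pairs that are still open, decide whether $r^*\le x$, and set
$r^+:=x$ or $r^-:=x$ accordingly. After $O(\log n)$ decisions no submitted pair is open. The
\emph{work} of a procedure is its expected running time excluding these decisions.

To run several procedures \emph{in parallel}, we interleave them round by round and merge their lists.
The work adds up, and the number of rounds is the maximum over the procedures. A procedure may thus find
that others have shrunk the interval, and all the arguments below allow for this.

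\smallskip\noindent
{\bf Sampling.}
Randomization enters through the following standard observation.

\begin{lemma}\label{lem:net}
Let $q\ge1$, and associate with each state at most $n^3$ subsets of a set $Y$. Then draw
$\lceil12q\ln n\rceil$ elements of $Y$ uniformly and independently. With probability at least
$1-n^{-5}$, each of these subsets that contains no drawn element has size at most $|Y|/q$.
\end{lemma}
\begin{proof}
A larger subset is missed with probability at most $e^{-12\ln n}$, and there are at most $n^7$ subsets.
\end{proof}

The lemma holds for all states simultaneously, so it applies even though the state that we reach depends
on the sample. Whenever we use it, we compute the set that it is supposed to bound. If that set is too
large, we restart the entire algorithm. The resource bounds below refer to a single attempt.

\smallskip\noindent
{\bf Steps.}
A \emph{step} consists of a set $U$ of $N$ vertices, a labeling $g$ of $U$, and a coloring
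$\chi:U\to\{1,\dots,N\}$. When $\chi$ is not mentioned, all colors are distinct. For $v\in U$ put
\[
\sigma^\pm(v)=\min\{g(u)+\ell(u,v)\mid u\in U,\ \chi(u)\ne\chi(v),\ uv\in G^\pm\}.
\]
Distinct colors differ in some bit. Splitting $U$ by each bit in turn, we therefore obtain
$\sigma^\pm$, with minimizers, from $O(\log n)$ calls to (O2). The step is \emph{stable} if
$\sigma^-=\sigma^+$. Over time $\sigma^-$ can only decrease and $\sigma^+\le\sigma^-$ can only
increase, so once they agree they never change. We then denote them by $\sigma$.

\begin{lemma}\label{lem:step}
A step can be made stable in $O(\log n)$ rounds and $O(Q(N)\log^2n)$ work.
\end{lemma}
\begin{proof}
In each round compute $Y=\{v\mid\sigma^-(v)\ne\sigma^+(v)\}$, and stop if $Y$ is empty. Otherwise sample
$Y$ as in Lemma~\ref{lem:net}, with $q=2$, and submit all pairs in $U$ that contain a sampled vertex.
The set of vertices of $Y$ that belong to an open pair in $U$ is determined by the state. After the
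round it contains no sampled vertex, so its size is at most $|Y|/2$. It contains the next set $Y$.
\end{proof}

\section{Reverse shortest paths for unweighted disk graphs}\label{sec:unw}

Our goal in this section is the case $\ell\equiv1$. The optimization procedure and its analysis are
written for arbitrary lengths, since we reuse them in Section~\ref{sec:w}.

\subsection{The decision procedure}\label{sec:dec1}

We implement (O1) and (O2) using two known results.

\begin{fact}[Kaplan et al.~\cite{KMRSS}, Liu~\cite{Liu}]\label{fact:nn}
A set of at most $n$ points in the plane, with real weights, can be maintained under insertions and
deletions so as to find a point minimizing its weight plus its Euclidean distance to a query point.
Each operation takes $\log^{O(1)}n$ amortized expected time.
\end{fact}

\begin{fact}[Eppstein~\cite{Epp}; see also Chan~\cite{Chan}]\label{fact:bcp}
Let $\Delta$ be an arbitrary function of a red object and a blue object. Suppose that for each color
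there is a structure that stores objects of this color under insertions and deletions, and finds a
stored object minimizing $\Delta$ against a query object of the other color, in amortized time $T$ per
operation. Then a red-blue pair minimizing $\Delta$ in a dynamic set of at most $n$ objects can be
maintained in amortized time $O(T\log^2n)$ per update.
\end{fact}

Fix a threshold graph $H$ on the disks. An infinite parameter can be replaced by a finite one beyond all
critical values. Put $a_u=\rho_u+r/2$, or $a_u=r\rho_u$ in the multiplicative version. Then $uv\in H$
if and only if
\begin{equation}\label{eq:adj}
\|c_u-c_v\|-a_u\le a_v,
\end{equation}
with a strict inequality when $H=G_{<r}$.

A \emph{best-neighbor structure} stores a dynamic set $A$ of disks with finite labels $f$. For a query
disk $v\notin A$, it returns a neighbor $u\in A$ of $v$ that minimizes $f(u)+\ell(u,v)$, if there is one.
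To build it, keep $A$ in a weight-balanced tree, sorted by a key and maintained by partial rebuilding.
Each node holds the structure of Fact~\ref{fact:nn} for the centers in its subtree, with weights $-a_u$.
By~\eqref{eq:adj}, one query at a node tells us whether its subtree contains a neighbor of $v$. A descent
from the root therefore finds the \emph{first neighbor} $u_0$ of $v$ in key order. For $\ell\equiv1$ we
use the key $f(u)$, and the answer is $u_0$. All operations take polylogarithmic amortized expected time.

\begin{lemma}\label{lem:ops}
Given a best-neighbor structure with polylogarithmic amortized expected time per operation, (O1) and
(O2) can be implemented with $Q(N)=N\log^{O(1)}n$.
\end{lemma}
\begin{proof}
For (O2), insert the elements of $A$ that have finite labels, and query with each $v\in B$. For (O1), run
Dijkstra's algorithm. Call a vertex $u$ red if its final value $\delta(u)$ has been determined, and blue
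otherwise. For red $u$ and blue $v$, let $\Delta(u,v)=\delta(u)+\ell(u,v)$ if $uv\in H$, and
$\Delta(u,v)=\infty$ otherwise. The next value to be determined is the smaller of $\min\Delta$ and the
least label $f(v)$ of a blue vertex. We stop when it is infinite. Fact~\ref{fact:bcp} maintains
$\min\Delta$, using best-neighbor structures with labels $\delta$ for red vertices and labels $0$ for
blue vertices. There are $O(N)$ updates.
\end{proof}

\subsection{The optimization procedure}\label{sec:opt}

An \emph{instance} is a set $U\subseteq V$ with a labeling $f$. Write $N=|U|$, let $d^\pm$ be the
distance in $G^\pm[U]$, and put
\[
\delta_f^\pm(v)=\min_{u\in U}\bigl(f(u)+d^\pm(u,v)\bigr).
\]
The instance is \emph{stable} if $\delta_f^-=\delta_f^+$. As with steps, a stable instance remains stable.
Let $f_z$ be the labeling that is $0$ at $z$ and $\infty$ elsewhere.

It suffices to make $(V,f_s)$ stable. Indeed, we then have $d^+(s,t)=d^-(s,t)>w$. Every $G_r$ with
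$r<r^+$ is contained in $G^+$, so $r^*=r^+$.

We describe a recursive procedure $\Stab(U,f)$ that makes an instance stable. It uses an integer
$p\ge4$, fixed in Section~\ref{sec:ana}. If $N\le p$, it submits all pairs in $U$ and is done. Assume
from now on that $N>p$, and put $m=N/p$.

\smallskip\noindent
{\bf Repairing a labeling.}
A path $\pi$ from $u$ to $v$ \emph{improves} $f$ if it lies in $G^+[U]$ and
\[
f(u)+\ell(\pi)<\delta_f^-(v).
\]
For a family $\PP$ of paths on $U$, let $X(f,\PP)$ be the set of last vertices of the paths in $\PP$
that improve $f$. This set is determined by the state, and it can only shrink over time. If $\PP$ is the
family $\PP_{\rm all}$ of all paths, it equals $\{v\mid\delta_f^+(v)<\delta_f^-(v)\}$.

Given the current set $X=X(f,\PP)$, the procedure $\Rep(f,X)$ does nothing if $X$ is empty. Otherwise it
computes $g=\delta_f^-$ and makes the step $(U,g)$ stable. It then defines
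\[
f'(v)=\min\{g(v),\sigma(v)\}\quad\text{for }v\in X,
\]
and calls $\Stab(X,f')$.

\begin{lemma}\label{lem:repair}
If $\PP$ is closed under taking prefixes, then $X(f,\PP)$ is empty when $\Rep(f,X)$ ends.
\end{lemma}
\begin{proof}
Let $\pi\in\PP$ be a path from $u$ to $v$ in the final graph $G^+[U]$. It also lies in all earlier
versions of this graph. Let $x$ be the last vertex of $\pi$ outside $X$, or its first vertex if $\pi$
lies entirely in $X$. Let $\pi'$ be the prefix ending at $x$. Then
\[
g(x)\le f(u)+\ell(\pi').
\]
In the first case this holds because $\pi'\in\PP$ did not improve $f$ when $X$ was computed, and in the
second case because $g\le f$. If $\pi'=\pi$ we are done, as $\delta_f^-\le g$.

Otherwise let $y$ be the next vertex of $\pi$. We have $f'(y)\le\sigma(y)\le g(x)+\ell(x,y)$, and the
part of $\pi$ from $y$ on lies in $G^+[X]$. Hence the value of $v$ in the instance $(X,f')$, computed in
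$G^+$, is at most $f(u)+\ell(\pi)$. That instance is stable, so the same holds in $G^-$. Finally,
$f'\ge\delta_f^-$ on $X$, because $g\ge\delta_f^-$ and each finite value of $\sigma$ is attained by an
edge of $G^-$. Therefore $\delta_f^-(v)\le f(u)+\ell(\pi)$.
\end{proof}

\smallskip\noindent
{\bf Schedules.}
Repairing is efficient only when $X$ is small. We keep it small by enlarging $\PP$ gradually. A
\emph{schedule} for $U$ is a sequence $\PP_0,\dots,\PP_J$ of families of paths on $U$, with
$J=O(\log n)$, each closed under prefixes and under reversal. Once constructed, the families do not
change. They must have the following properties at that time and at all later times.
\begin{description}
\item[(S1)] For each $z\in U$, the paths of $\PP_0$ that start at $z$ and lie in $G^+$ end at no more
than $2m$ vertices.
\item[(S2)] For $i\ge1$, each path of $\PP_i$ belongs to $\PP_{i-1}$, or can be cut at an edge into two
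paths of $\PP_{i-1}$, or has length at least the distance $d^-$ between its ends.
\item[(S3)] Any two vertices that are connected in $G^+[U]$ are joined there by a shortest path that
belongs to $\PP_J$.
\item[(S4)] The schedule is constructed in $O(\log^2n)$ rounds and $O(p^3Q(N)\log^3n)$ work. Given $z$
and $i$, the same amount of work, within one round, yields for every $v\in U$ the least length of a path
of $\PP_i$ from $z$ to $v$ in $G^+$.
\end{description}
By (S4) and one call to (O1), we can compute $X(f_z,\PP_i)$.

For $\ell\equiv1$, let $\PP_i$ consist of the paths with at most $2^i$ vertices, and let
$J=\lceil\log N\rceil$. Properties (S1)--(S3) are immediate. For (S4), compute $d^+(z,\cdot)$ by (O1)
and discard the values that are at least $2^i$.

\smallskip\noindent
{\bf The procedure.}
For $N>p$, $\Stab(U,f)$ proceeds as follows.
\begin{enumerate}
\item Construct a schedule for $U$. Then draw a set $Z$ of \emph{pivots} from $U$ as in
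Lemma~\ref{lem:net}, with $q=p$.
\item For $i=0,\dots,J$ in turn, run \emph{phase} $i$, which does the following for all $z\in Z$ in parallel.
\begin{enumerate}
\item Compute $g_z=d^-(z,\cdot)$ and make the step $(U,g_z)$ stable.
\item Compute $X=X(f_z,\PP_i)$ and call $\Rep(f_z,X)$.
\end{enumerate}
\item Compute $X=X(f,\PP_{\rm all})$ and call $\Rep(f,X)$.
\end{enumerate}
Lemma~\ref{lem:repair} shows that $X(f_z,\PP_i)$ is empty for all pivots $z$ at the end of phase $i$,
and that $(U,f)$ is stable at the end of Step~3. The next lemma is the heart of the algorithm. It shows
that the recursive calls are on small sets.

\begin{lemma}\label{lem:small}
With probability at least $1-n^{-5}$ over the choice of $Z$, every set $X$ computed in Steps 2 and 3 has
size at most $2m$.
\end{lemma}
\begin{proof}
In phase $0$ this follows from (S1). The sets $X(f_z,\PP_i)$, over all $z\in U$ and all $i$, and the set
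$X(f,\PP_{\rm all})$ are functions of the state, and these functions are fixed before $Z$ is drawn. By
Lemma~\ref{lem:net}, it suffices to show that each remaining set $X$ contains no pivot at the time when
it is computed.

Consider Step 2(b) for a pivot $z$ in phase $i\ge1$. Let $\pi\in\PP_i$ be a path in $G^+$ from $z$ to a
pivot $y$. We claim that $d^-(z,y)\le\ell(\pi)$. In the first case of (S2) this holds because
$X(f_z,\PP_{i-1})$ is empty, and in the third case there is nothing to prove. In the second case, an
edge $uv$ cuts $\pi$ into a path $\pi_1\in\PP_{i-1}$ from $z$ to $u$ and a path $\pi_2\in\PP_{i-1}$ from
$v$ to $y$. Since $X(f_z,\PP_{i-1})$ was already empty when $g_z$ was computed, we have
$g_z(u)\le\ell(\pi_1)$. The step $(U,g_z)$ is stable and $g_z\ge d^-(z,\cdot)$, so
\[
d^-(z,v)\le\sigma^-(v)=\sigma^+(v)\le\ell(\pi_1)+\ell(u,v).
\]
The reversal of $\pi_2$ belongs to $\PP_{i-1}$ and starts at the pivot $y$, and $X(f_y,\PP_{i-1})$ is
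empty. Hence $d^-(v,y)\le\ell(\pi_2)$. Adding the two bounds proves the claim, so $y\notin X$.

Now consider Step 3. For each pivot $y$, the set $X(f_y,\PP_J)$ is empty, so (S3) gives
$d^-(y,u)=d^+(y,u)$ for all $u\in U$. As distances are symmetric, $\delta_f^-(y)=\delta_f^+(y)$. Thus
$y\notin X$.
\end{proof}

As agreed in Section~\ref{sec:pre}, we restart if some $X$ is larger than $2m$. Since $2m<N$, the
recursion terminates, and the uses of $\Stab$ in Lemma~\ref{lem:repair} are justified by induction on $N$.

\subsection{Analysis}\label{sec:ana}

\begin{lemma}\label{lem:time}
If a schedule is available for every $U\subseteq V$ with $|U|>p$, where
$p=\lceil2^{\sqrt{\log n\log\log n}}\rceil$, then $r^*$ can be computed in
$Q(n)\cdot2^{O(\sqrt{\log n\log\log n})}$ expected time.
\end{lemma}
\begin{proof}
Consider one attempt, and let $c$ denote a sufficiently large constant. A recursive call reduces the size
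by a factor of at least $p/2$, so the recursion has depth $h=O(\log n/\log p)$.

\emph{Work.} A call on $N>p$ vertices has $O(p\log n)$ pivots and $O(\log n)$ phases. By (S4) and
Lemma~\ref{lem:step}, its work outside its recursive calls is $O(p^4Q(N)\log^5n)$. This bound also covers
the $O(N^2)$ work of a call with $N\le p$. A call makes $O(p\log^2n)$ recursive calls, each of size at
most $2N/p$, so their total size is at most $cN\log^2n$. The calls at depth $j$ therefore have total size
at most $n(c\log^2n)^j$. Since $Q(N)\le NQ(n)/n$, the total work is
\[
O\bigl(Q(n)\,p^4\log^5n\cdot(c\log^2n)^h\bigr).
\]

\emph{Rounds.} Let $R_j$ be the largest number of rounds taken by a call at depth $j$, including its
recursive calls. The pivots of a phase run in parallel, so
\[
R_j\le O(\log n)\cdot(R_{j+1}+\log n),\qquad R_h=O(1).
\]
Hence $R_0\le(c\log n)^{h+2}$. The decisions made at the ends of the rounds take $O(R_0\,Q(n)\log n)$
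expected time in total.

The two contributions add up to $Q(n)\cdot2^{O(\log p+\log n\log\log n/\log p)}$, which is the asserted
bound for our choice of $p$. An attempt draws $n^{1+o(1)}$ samples of the kind in Lemma~\ref{lem:net}.
Conditioned on the past, each fails with probability at most $n^{-5}$. The expected number of attempts
is thus $O(1)$. An attempt that is not abandoned makes $(V,f_s)$ stable, and so finds $r^*$.
\end{proof}

Combining Lemmas~\ref{lem:ops} and~\ref{lem:time} with the schedule for $\ell\equiv1$ gives our first result.

\begin{theorem}\label{thm:unw}
For $n$ disks of arbitrary radii in the plane, the unweighted reverse shortest path problem can be solved
in $n\cdot2^{O(\sqrt{\log n\log\log n})}$ expected time. This holds for proximity graphs, and for
intersection graphs under additive or multiplicative scaling of the radii. In particular, it holds for
unit disk graphs.
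\end{theorem}

\section{Reverse shortest paths for weighted disk graphs}\label{sec:w}

We now treat the two length functions of~\cite{KKSS}. The first is $\ell(u,v)=\|c_u-c_v\|$, with any of
the critical values above. The second is $\ell(u,v)=\max\{0,\dist(u,v)\}$, for proximity graphs. We need
a best-neighbor structure for each of them, and a schedule.

\subsection{The decision procedure}\label{sec:dec2}

We use the tree of Section~\ref{sec:dec1}, with one more structure of Fact~\ref{fact:nn} at each node.
Any range of consecutive disks is the union of $O(\log n)$ subtrees, so it can be searched in
polylogarithmic time. As before, $u_0$ is the first neighbor of the query disk $v$. No disk preceding
$u_0$ needs to be considered.

\paragraph{Distances between the centers.}
Following~\cite{KKSS}, use the key $f(u)+a_u$ and the additional weights $f(u)$. Among $u_0$ and the
disks that follow it, find $u$ minimizing $f(u)+\|c_u-c_v\|$. Then
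\[
f(u)+\|c_u-c_v\|\le f(u_0)+\|c_{u_0}-c_v\|,\qquad f(u)+a_u\ge f(u_0)+a_{u_0}.
\]
Subtracting gives $\|c_u-c_v\|-a_u\le\|c_{u_0}-c_v\|-a_{u_0}$. By~\eqref{eq:adj}, $u$ is a neighbor of
$v$, so it is the best one.

\paragraph{Distances between the disks.}
Use the key $f(u)$ and the additional weights $f(u)-\rho_u$. If $\dist(u_0,v)\le0$, the answer is $u_0$.
Otherwise every disk that intersects $v$ is a neighbor of $v$. Let $u_1$ be the first such disk, if there
is one. It is found in the same way as $u_0$, since here $a_u$ and $\rho_u$ differ by a constant. No disk
after $u_1$ is better than $u_1$.

On the range from $u_0$ up to but excluding $u_1$ (or up to the end, if $u_1$ does not exist), we have
$\ell(u,v)=\dist(u,v)$. Find $u$ in this range minimizing $f(u)+\dist(u,v)$. Since $f(u)\ge f(u_0)$, we
have $\dist(u,v)\le\dist(u_0,v)$, so $u$ is a neighbor of $v$. Return the better of $u$ and $u_1$.

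\medskip
In both cases Lemma~\ref{lem:ops} yields $Q(N)=N\log^{O(1)}n$.

\subsection{The optimization procedure}

The schedule of Section~\ref{sec:opt} does not extend to weighted graphs, because (S4) would take up to
$N$ Bellman--Ford steps. Doubling the length of the paths instead is cheap, but it could take too many
phases, as the lengths may span many orders of magnitude. We combine the two kinds of doubling. The
construction uses no geometry. Fix $U$, with $N=|U|>p$ and $m=N/p$.

\smallskip\noindent
{\bf Clusters.}
We first run Bor\r{u}vka's algorithm on $U$. In each iteration we color the vertices by their current
trees, and make the step with this coloring and with $g\equiv0$ stable. Each tree that has an outgoing
edge in $G^+[U]$ can then choose an outgoing edge of $G^-[U]$ that is at least as short as all of them.
We add the chosen edges, dropping one from each cycle that ties may create.

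There are $O(\log n)$ iterations, for a total of $O(\log^2n)$ rounds and $O(Q(N)\log^3n)$ work. Let $H$
be the graph $G^+[U]$ at the end. Each chosen edge lies in $G^-[U]\subseteq H$ and is a shortest edge of
$H$ leaving the tree that chose it. The result is therefore a minimum spanning forest $F$ of $H$, and
$F\subseteq G^-$.

For $x\ge0$, an \emph{$x$-cluster} is the vertex set of a component of the subgraph of $F$ formed by the
edges of length at most $x$. The following properties hold now and at all later times, the first by the
cycle property of minimum spanning forests.
\begin{description}
\item[(C1)] A path in $G^+[U]$ of length at most $x$ lies within one $x$-cluster.
\item[(C2)] Two vertices of an $x$-cluster satisfy $d^+\le d^-\le(N-1)x$.
\end{description}
Call a set \emph{big} if it has more than $m$ vertices. For each $x$ there are fewer than $p$ big
$x$-clusters. Let $\lambda(u)$ be the least $x$ for which the $x$-cluster of $u$ is big, and let
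$\lambda(u)=\infty$ if the tree of $F$ containing $u$ is not big.

\smallskip\noindent
{\bf A cover of $U$.}
Sort the finite values $\lambda(u)$, with multiplicity, and declare every $\lceil m\rceil$-th value a
\emph{splitter}. There are at most $p$ splitters. Removing them from the real line leaves open intervals,
called \emph{gaps}, each containing $\lambda(u)$ for at most $m$ vertices $u$. Let $\WW$ consist of the
following sets.
\begin{itemize}
\item \emph{Small sets:} for each gap, the set of vertices $u$ with $\lambda(u)$ in that gap, and also
the vertex set of each tree of $F$ that is not big. These sets are pairwise disjoint, and each has at
most $m$ vertices.
\item \emph{Narrow sets:} for each splitter $\tau$ and each big $(N\tau)$-cluster $K$, the set
\[
W(\tau,K)=\{u\in K\mid\lambda(u)\ge\tau/N\},
\]
to which we assign the \emph{scale} $\mu_W=\tau/N$. By (C2), any two vertices of a narrow set $W$ satisfy
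$d^-\le N^3\mu_W$.
\end{itemize}
The narrow sets of one splitter are pairwise disjoint, so each vertex lies in at most $p+1$ sets of
$\WW$. Given $F$, we compute $\lambda$ by adding the edges of $F$ in order of length, and we obtain $\WW$
in $O(pN\log n)$ time.

\begin{lemma}\label{lem:cover}
At any time after $F$ is built, every shortest path $\pi$ in $G^+[U]$ can be cut at fewer than $4p^2$
edges into pieces, each of which lies within a set of $\WW$.
\end{lemma}
\begin{proof}
By (C1), $\pi$ lies within one tree of $F$. If this tree is not big, no cut is needed. So assume that
$\lambda$ is finite along $\pi$.

For an $x$-cluster $C$ that meets $\pi$, the \emph{span} of $C$ is the part of $\pi$ from its first to
its last vertex in $C$. Since $\pi$ is a shortest path, (C2) shows that the span has length at most
$(N-1)x$. By (C1) it lies in the $((N-1)x)$-cluster that contains $C$.

For a splitter $\tau$, call the spans of the big $\tau$-clusters \emph{outer}. If $\tau>0$, call the
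spans of the big $(\tau/N)$-clusters \emph{inner}. Cut $\pi$ just before and just after each of these
spans, for all splitters. This makes fewer than $p\cdot2p\cdot2=4p^2$ cuts. Each resulting piece is
either contained in or disjoint from any given span. For a piece $\gamma$ and a splitter $\tau$, one of
the following holds.
\begin{enumerate}
\item[(i)] $\gamma$ lies in an inner span. Then it lies in a big $x$-cluster with $x=(N-1)\tau/N<\tau$,
so $\lambda<\tau$ on $\gamma$.
\item[(ii)] $\gamma$ is disjoint from all outer spans. Then none of its vertices belongs to a big
$\tau$-cluster, so $\lambda>\tau$ on $\gamma$.
\item[(iii)] $\gamma$ lies in an outer span and is disjoint from all inner spans. Then it lies in a big
$(N\tau)$-cluster $K$. Moreover, $\lambda\ge\tau/N$ on $\gamma$. This is trivial for $\tau=0$, and for
$\tau>0$ it holds because no vertex of $\gamma$ belongs to a big $(\tau/N)$-cluster. Hence $\gamma$ lies
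within $W(\tau,K)$.
\end{enumerate}
If (iii) holds for some splitter, we are done. Otherwise the values of $\lambda$ on $\gamma$ all lie
strictly on one side of each splitter. They then belong to a single gap, and $\gamma$ lies within a small set.
\end{proof}

\smallskip\noindent
{\bf The schedule.}
Put $I=\lceil3\log N\rceil$ and $I'=\lceil\log(4p^2)\rceil$. For $0\le i\le I$, let $\LL_i$ consist of
all paths within a small set, together with all paths within a narrow set $W$ whose length is less than
$2^i\mu_W$. For $0\le j\le I'$, let $\MM_j$ consist of all paths that can be cut into at most $2^j$
pieces, each within a set of $\WW$.

\begin{lemma}\label{lem:sched}
The sequence $\LL_0,\dots,\LL_I,\MM_0,\dots,\MM_{I'}$ is a schedule for $U$.
\end{lemma}
\begin{proof}
There are $O(\log n)$ families, and all are closed under prefixes and reversal.

(S1) The paths from $z$ within a small set reach at most $m$ vertices, since $z$ lies in at most one such
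set. Any other path of $\LL_0$ from $z$ has length $x<\mu_W\le\lambda(z)$, for some narrow set $W$
containing $z$. If it lies in $G^+$, then by (C1) it stays in the $x$-cluster of $z$, which is not big.
The clusters containing $z$ are nested, so all these paths together reach at most $m$ further vertices.

(S2) A path of $\LL_{i+1}\setminus\LL_i$ lies within a narrow set $W$ and has length in
$[2^i\mu_W,2^{i+1}\mu_W)$, so $\mu_W>0$. Cut it at the edge that follows its longest prefix of length
less than $2^i\mu_W$. Both parts have length less than $2^i\mu_W$, so both belong to $\LL_i$. A path of
$\MM_0\setminus\LL_I$ lies within a narrow set $W$ and has length at least $2^I\mu_W\ge N^3\mu_W$, which
is at least the distance $d^-$ between its ends. A path of $\MM_{j+1}\setminus\MM_j$ is cut after its
$2^j$-th piece.

(S3) This is Lemma~\ref{lem:cover}.

(S4) The cost of the construction was bounded above. For $\LL_i$, apply (O1) from $z$ in each of the at
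most $p+1$ sets $W$ containing $z$. For narrow $W$, discard the values that are at least $2^i\mu_W$. Then
take the minimum at each vertex.

For $\MM_j$, let $h_k(v)$ be the least length of a path in $G^+$ from $z$ to $v$ that can be cut into at
most $k$ pieces within sets of $\WW$. For a labeling $g$, let $\Phi(g)$ be obtained by applying (O1) in
$G^+$ to the restriction of $g$ to each $W\in\WW$, and taking the minimum at each vertex. Computing
$\Phi(g)$ takes $O(pQ(N))$ work. We have $h_1=\Phi(f_z)$ and $h_{k+1}=\min\{h_k,\Phi(\sigma^+)\}$, where
$\sigma^+$ belongs to the step $(U,h_k)$. We only evaluate this step and do not make it stable, so no
pairs are submitted. Since $2^j<8p^2$, the total work is $O(p^2(p+\log n)Q(N))$.
\end{proof}

Lemmas~\ref{lem:time} and~\ref{lem:sched} establish the general reduction.

\begin{theorem}\label{thm:general}
Let the pairs of an $n$-element set have arbitrary real critical values and arbitrary nonnegative
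lengths, each computable in constant time. Suppose that (O1) and (O2) take expected time $Q(N)$ on $N$
vertices, where $Q(N)/N\ge1$ is nondecreasing. Then the reverse shortest path problem can be solved
exactly in $Q(n)\cdot2^{O(\sqrt{\log n\log\log n})}$ expected time.
\end{theorem}

With the structures of Section~\ref{sec:dec2}, this gives the weighted counterpart of Theorem~\ref{thm:unw}.

\begin{theorem}\label{thm:w}
For $n$ disks of arbitrary radii in the plane, the weighted reverse shortest path problem can be solved
in $n\cdot2^{O(\sqrt{\log n\log\log n})}$ expected time. This holds for proximity graphs weighted by the
distances between the disks or between their centers, and for intersection graphs weighted by the
distances between the centers, under additive or multiplicative scaling of the radii. In particular, it
holds for weighted unit disk graphs.
\end{theorem}

\noindent{\bf Remarks.}
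(1) The target $t$ and the bound $w$ are used only in the decisions that end a round. The condition
$d_{G_r}(s,t)\le w$ can therefore be replaced by any condition on the distances from $s$ that fails in
the empty graph, is preserved when distances decrease, and can be tested in $O(Q(n))$ time. For example,
within the same bound we can find the least $r$ for which every disk is within distance $w$ of $s$.

(2) Our bounds are optimal only up to the subpolynomial factor. We do not know whether
$n\log^{O(1)}n$ time is possible, since our recursion loses a polylogarithmic factor at each of its
levels. We also leave open whether the algorithm can be derandomized.

\end{document}
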